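\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cu}{C_u^*}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Real rank zero for uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniformly locally finite metric space with property~A. We show that $\Cu(X)$ has real rank zero if and only if $K_1(\Cu(S))\to K_1(\Cu(X))$ is injective for every $S\subseteq X$. When $X$ has finite asymptotic dimension, this is equivalent to a filling property of bounded integral $2$-chains, and it forces $\asdim X\le3$. We also construct a space of asymptotic dimension two whose uniform Roe algebra has real rank zero. This solves the real rank zero problem of Li and Willett for spaces with property~A, and shows that real rank zero is not determined by the asymptotic dimension.
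\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra $\Cu(X)$ of a uniformly locally finite metric space $X$ is the $C^*$-algebra generated by the operators of finite propagation on $\ell^2(X)$; see \cite{Roe03}. It determines $X$ up to bijective coarse equivalence, by a theorem of Vignati \cite{Vig26} which Zhang \cite{Zha26} extended to all uniformly locally finite coarse spaces. Each structural property of the algebra is thus a geometric property of the space, and one would like to identify it. A unital $C^*$-algebra has \emph{real rank zero} if its invertible self-adjoint elements are dense among its self-adjoint elements \cite{BP91}. For $\Cu(X)$, this means that a spectral gap at $0$ can be opened in any self-adjoint operator of finite propagation by an arbitrarily small perturbation of finite propagation. The following problem was taken up by Li and Willett \cite[Section~3]{LW18}.

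\begin{prob}[Real rank zero problem]\label{prob:main}
For which uniformly locally finite metric spaces $X$ does $\Cu(X)$ have real rank zero? How is this property related to the asymptotic dimension of $X$?
\end{prob}

Several other low-dimensionality conditions are well understood. Li and Willett \cite[Theorem~2.2]{LW18} proved that stable rank one, cancellation, finite decomposition rank and the AF property are each equivalent to $\asdim X=0$. Winter and Zacharias \cite[Section~8]{WZ10} bounded the nuclear dimension of $\Cu(X)$ by $\asdim X$. Guo, Li, Zhang and Zhu \cite[Theorem~1.1]{GLZZ26} recently showed that it is at most one whenever $X$ has property~A.

For real rank zero, the known results leave a wide gap. Li and Willett \cite[Theorem~3.1]{LW18} showed that it fails for $\Z^2$, because a Bott projection in a quotient does not lift, and they deduced that it fails for many related spaces. In the other direction, An and Liu \cite{AL26} proved that $C^*$-algebras of complexity rank at most one have real rank zero. Their theorem applies to spaces of asymptotic dimension at most one, including the case $X=\Z$ left open in \cite{LW18}. These results suggest that real rank zero could be equivalent to $\asdim X\le1$. To our knowledge, no example of larger dimension was known, and no upper bound on the dimension had been derived from real rank zero.

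The relevant geometric condition turns out to be homological. We use possibly infinite simplicial chains with integer coefficients and vertices in $X$. Such a chain has \emph{size at most $r$} if its simplices have diameter at most $r$ and its coefficients have absolute value at most $r$. Its \emph{support} is the set of vertices of the simplices that occur in it.

\begin{defin}\label{def:filling}
The space $X$ has the \emph{local filling property} if for every $r$ there is $R$ such that, for every $2$-chain $c$ of size at most $r$, some $2$-chain $c'$ of size at most $R$ satisfies
\[
\partial c'=\partial c,\qquad \supp c'\subseteq\supp\partial c .
\]
\end{defin}

Our first theorem answers the first question in Problem~\ref{prob:main} for all spaces with property~A, that is, whenever $\Cu(X)$ is nuclear \cite{STY02}.

\begin{thm}\label{thm:main}
Let $X$ be a uniformly locally finite metric space with property~A. The following are equivalent.
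\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cu(X)$ has real rank zero.
\item For every $S\subseteq X$, the map $K_1(\Cu(S))\to K_1(\Cu(X))$ is injective.
\end{enumerate}
If $\asdim X<\infty$, these conditions are also equivalent to the following.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $X$ has the local filling property.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) is the standard obstruction used in \cite{LW18}. Its converse is analogous to the theorem of Pasnicu and R\o rdam \cite{PR07} on purely infinite $C^*$-algebras. Our second theorem concerns the second question.

\begin{thm}\label{thm:dimension}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ is a uniformly locally finite metric space of finite asymptotic dimension and $\Cu(X)$ has real rank zero, then $\asdim X\le3$.
\item There is a uniformly locally finite metric space $X$ such that $\asdim X=2$ and $\Cu(X)$ has real rank zero.
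\end{enumerate}
\end{thm}

We do not know whether the value $3$ occurs in (a). What the results give without property~A is explained in Remark~\ref{rem:final}.

The central implication is (ii)$\Rightarrow$(i). Given a self-adjoint operator $h$, we first perturb it so that it vanishes on a set $N$ of points and is invertible modulo the ideal generated by $N$. Condition (ii) then provides a projection $P$ that separates the positive and negative parts of the spectrum, but only after auxiliary points have been added near $N$. The task is to remove them.

For this we adapt the mechanism by which Zhang \cite[Section~7]{Zha26} turns an isomorphism into a bijection. He selects uniformly large matrix coefficients, uses the Kadison--Singer theorem to make the compressions along them invertible, and passes to polar parts. We apply these steps to $P$. Large coefficients are automatic here, since $\max\{P_{xx},1-P_{xx}\}\ge\frac12$. Each auxiliary point selects one of $31$ nearby points of $N$, the projection is rotated so that the selected points split off, and these points are exchanged with the auxiliary ones. Every such rotation enlarges the scale of $P$ in an uncontrolled way. The process nevertheless terminates, because the number $31$ does not depend on that scale.

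The passage from $K$-theory to homology starts from the matching lemma of \cite{Zha26} and continues by Mayer--Vietoris induction. The dimension bound comes from rounding real cycles to integral ones. The example is a large-scale version of Pontryagin's surface \cite{Pon30}, with M\"obius bands at every place and scale.

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:removal} contains the removal argument, and Section~\ref{sec:gap} uses it to open a spectral gap. The homological criterion occupies Sections~\ref{sec:comparison} and~\ref{sec:fillings}. The dimension bound is proved in Section~\ref{sec:dimension}. Section~\ref{sec:example} constructs the example and assembles the proofs.

\section{Uniform Roe algebras and uniformly finite chains}\label{sec:prelim}

A \emph{space} is a metric space $Y$ in which the balls of each finite radius have uniformly bounded cardinality. Auxiliary spaces may have infinite distances. In particular, $Y\times\N$ denotes a sequence of copies of $Y$ at infinite distance from one another. For $S\subseteq Y$, we write $S^{+t}$ for the closed $t$-neighborhood of $S$ and $\chi_S$ for the projection onto $\ell^2(S)$.

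An operator $T$ on $\ell^2(Y)$ has \emph{propagation at most $r$} if its entries $T_{xy}$ vanish whenever $d(x,y)>r$. Let $I_S$ be the closed ideal of $\Cu(Y)$ generated by $\chi_S$. The projections $\chi_{S^{+t}}$ form an approximate unit of $I_S$, and $\Cu(S)$ is a full corner of $I_S$. We abbreviate $K_i(\Cu(S))$ to $K_i(S)$. Since inclusions of full corners induce isomorphisms in $K$-theory,
\[
K_i(S)\cong K_i(S^{+t})\cong K_i(I_S).
\]

\begin{defin}
An \emph{$(n,L)$-coloring} of $Y$ is a partition $Y=U_0\sqcup\dots\sqcup U_n$ together with a partition of each $U_i$ into \emph{pieces} of uniformly bounded diameter at mutual distances greater than $L$. One has $\asdim Y\le n$ if such a coloring exists for every $L$.
\end{defin}

Equivalently, for every $t$ there is a uniformly bounded cover such that each ball of radius $t$ meets at most $n+1$ of its members. Finite asymptotic dimension implies property~A; see \cite[Chapters~9 and~11]{Roe03}. We use property~A only through operator norm localization, which follows from \cite[Theorem~4.1]{Sak14} and \cite{CTWY08}.

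\begin{lem}[\cite{Sak14,CTWY08}]\label{lem:onl}
Let $X$ have property~A. For all $r>0$ and $0<c<1$ there is $s$ such that every operator $T$ of propagation at most $r$ admits a unit vector $\xi$ with $\diam\supp\xi\le s$ and $\|T\xi\|\ge c\|T\|$.
\end{lem}

Real rank zero passes to corners and to matrix algebras \cite{BP91}. It has the following well-known consequence.

\begin{lem}\label{lem:necessary}
If $I$ is a closed ideal in a unital $C^*$-algebra $A$ of real rank zero, then $K_1(I)\to K_1(A)$ is injective.
\end{lem}

\begin{proof}
Projections in $M_l(A/I)$ lift to projections in $M_l(A)$ by \cite[Theorems~2.10 and~3.14]{BP91}. Hence the exponential map $K_0(A/I)\to K_1(I)$ is zero.
\end{proof}

The simplices of the Rips complex $P_r(Y)$ are the finite subsets of $Y$ of diameter at most $r$. A \emph{$k$-chain} is a possibly infinite combination of oriented $k$-simplices of some $P_r(Y)$ with bounded coefficients. The coefficients are integers unless we say otherwise. The resulting groups $H_k(Y)$ are the uniformly finite homology groups of Block and Weinberger \cite{BW92}. The support of a cochain, like that of a chain, is a set of vertices. We write $\|\cdot\|_\infty$ for the supremum of the absolute values of the coefficients, and $\lfloor\cdot\rfloor$ for rounding all coefficients toward zero.

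Given a total order on $Y$ and two maps $f,f'$ defined on $Y$, the \emph{prism operator}
\[
\Theta[x_0,\dots,x_k]=\sum_{i=0}^k(-1)^i[f'x_0,\dots,f'x_i,fx_i,\dots,fx_k]
\qquad(x_0<\dots<x_k)
\]
satisfies $\partial\Theta+\Theta\partial=f_*-f'_*$. In particular, if $\pi:Y\to Y$ moves points by at most $D$, then
\begin{equation}\label{eq:prism}
c-\pi_*c=\partial\Theta c+\Theta\partial c .
\end{equation}
The chains $\pi_*c$ and $\Theta c$ are supported in $(\supp c)^{+D}$, and their sizes are bounded in terms of $D$ and the size of $c$. It follows that $H_k(S)\cong H_k(S^{+t})$.

\section{Removing auxiliary points}\label{sec:removal}

We need the Kadison--Singer theorem in the selector form used by Bownik and Londner \cite{BL19}. We include its short derivation from \cite{MSS15}.

\begin{lem}\label{lem:selector}
Let $Z$ be a set, and let $(v_{z,i})_{z\in Z,\,1\le i\le16}$ be vectors in a Hilbert space such that
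\[
\|v_{z,i}\|^2\le\tfrac12,\qquad
\sum_{z,i}|\langle\xi,v_{z,i}\rangle|^2\le\|\xi\|^2\quad\text{for all }\xi .
\]
Then there is a map $\sigma:Z\to\{1,\dots,16\}$ such that
\[
\sum_z|\langle\xi,v_{z,\sigma(z)}\rangle|^2\le\tfrac{15}{16}\|\xi\|^2
\quad\text{for all }\xi .
\]
\end{lem}

\begin{proof}
Let $w_1,\dots,w_m$ be independent, finitely valued random vectors in $\mathbb C^d$ with $\sum_j\mathbb E\,w_jw_j^*=1$ and $\mathbb E\|w_j\|^2\le\kappa$. By \cite[Theorem~1.4]{MSS15}, $\|\sum_jw_jw_j^*\|\le(1+\sqrt\kappa)^2$ with positive probability. Adding short deterministic vectors shows that the hypothesis $\sum_j\mathbb E\,w_jw_j^*\le1$ suffices.

For finite $Z$, let $w_z=4v_{z,i}$ with $i$ chosen uniformly. Then we may take $\kappa=8$, and $(1+\sqrt8)^2<15$. For general $Z$, the conclusion for a finite subset of $Z$ is a closed condition on $\sigma\in\{1,\dots,16\}^Z$, and compactness applies.
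\end{proof}

Fix $\eps>0$ for the rest of this section. For a self-adjoint $h\in\Cu(Y)$, let $E_+,E_0,E_-\in B(\ell^2(Y))$ be its spectral projections for $[\eps,\infty)$, $(-\eps,\eps)$ and $(-\infty,-\eps]$. They need not belong to $\Cu(Y)$. Define the hereditary $C^*$-subalgebra
\[
B_h=\{T\in\Cu(Y):T=E_0TE_0\}.
\]

\begin{defin}
A projection $P\in\Cu(Y)$ \emph{cuts} $h$ if $PE_+=E_+$ and $PE_-=0$.
\end{defin}

Such a projection commutes with $E_0$, so $PB_h\subseteq B_h$. Its conjugates by unitaries in $1+B_h$ also cut $h$. The next lemma plays the role of the polar decomposition in \cite[Proposition~7.3]{Zha26}.

\begin{lem}\label{lem:rotation}
Let $P$ cut $h$, and let $e_+,e_-\in B_h$ be mutually orthogonal projections with
\[
\|(1-P)e_+\|<1,\qquad\|Pe_-\|<1 .
\]
Then some projection that cuts $h$ commutes with $e=e_++e_-$.
\end{lem}

\begin{proof}
Put $Q=(1-P)e_++Pe_-\in B_h$. Since
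\[
Q^*Q=e_+(1-P)e_++e_-Pe_-,
\]
we have $\|Q\|<1$. For $0\le t\le1$, the operator $T_t=e-tQ$ satisfies $T_t=T_te$ and is bounded below on the range of $e$. Hence $T_t^*T_t$ is invertible in $eB_he$. The range projections
\[
e_t=T_t(T_t^*T_t)^{-1}T_t^*
\]
form a norm-continuous path in $B_h$ starting at $e$. So $e_1=ueu^*$ for a unitary $u\in1+B_h$.

We have $T_1=Pe_++(1-P)e_-$, and therefore $PT_1=T_1e_+$. Thus the range of $e_1$ is invariant under $P$, and $u^*Pu$ commutes with $e$.
\end{proof}

\begin{prop}\label{prop:removal}
Let $h\in\Cu(Y)$ be self-adjoint. Let $N,C\subseteq Y$ be disjoint sets such that $h\chi_{N\cup C}=0$ and $C\subseteq N^{+t}$ for some $t$. If a projection in $\Cu(Y)$ cuts $h$, then a projection in $\Cu(Y\setminus C)$ cuts the restriction of $h$ to $\ell^2(Y\setminus C)$.
\end{prop}

\begin{proof}
Note that $\Cu(N\cup C)\subseteq B_h$. If $Z\subseteq C$ and a cutting projection commutes with $\chi_Z$, then its restriction to $\ell^2(Y\setminus Z)$ cuts the restriction of $h$. In that case $Z$ can be deleted from $Y$. We delete $C$ in finitely many steps.

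Let $P$ cut $h$. Choose a self-adjoint $P_0$ of finite propagation $r$ with $\|P-P_0\|\le\frac14$, and a map $\nu:C\to N$ moving points by at most $t$. Put $R=r+2t$, and make $N$ into a graph by joining points at distance at most $R$. Call a component \emph{small} if it has at most $30$ points.

\emph{Step 1: small components.}
Let $C_0$ be the preimage under $\nu$ of the union of the small components. The preimages of the individual small components are uniformly bounded and lie more than $r$ apart. The compression of $P_0$ to $\ell^2(C_0)$ is block diagonal with respect to them. Its spectral projections $e_+$ and $e_-$ for $[\frac12,\infty)$ and $(-\infty,\frac12)$ therefore have finite propagation. They satisfy
\[
e_+(1-P)e_+\le\tfrac34e_+,\qquad e_-Pe_-\le\tfrac34e_-,\qquad e_++e_-=\chi_{C_0}.
\]
By Lemma~\ref{lem:rotation}, we may delete $C_0$.

\emph{Step 2: the other components.}
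For each $z\in C\setminus C_0$, choose a set $N_z\subseteq N$ of $31$ points within distance $t+30R$ of $z$. By uniform local finiteness, $C\setminus C_0$ has a finite partition into sets $Z$ whose points are more than $2(t+30R)$ apart. For each such $Z$, the sets $N_z$ with $z\in Z$ are pairwise disjoint. This partition is now fixed. It suffices to show that any one class $Z$ can be deleted, starting from an arbitrary cutting projection, which we again call $P$.

Let $Z_+$ consist of those $z\in Z$ for which at least $16$ points $x\in N_z$ satisfy $P_{xx}\ge\frac12$. For $z\in Z_-=Z\setminus Z_+$, at least $16$ points $x\in N_z$ satisfy $P_{xx}<\frac12$. Apply Lemma~\ref{lem:selector} to the corresponding vectors $(1-P)\delta_x$ over $Z_+$, and separately to the vectors $P\delta_x$ over $Z_-$. We obtain points $x_z\in N_z$ such that the projections $e_\pm=\chi_{\{x_z:z\in Z_\pm\}}$ satisfy
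\[
\|(1-P)e_+\|^2\le\tfrac{15}{16},\qquad\|Pe_-\|^2\le\tfrac{15}{16}.
\]
Lemma~\ref{lem:rotation} gives a cutting projection $P'$ that commutes with $e_++e_-$. Let $w$ be the permutation unitary exchanging $\delta_z$ and $\delta_{x_z}$ for all $z\in Z$. It has finite propagation and lies in $1+B_h$. Hence $wP'w$ cuts $h$ and commutes with $\chi_Z$.
\end{proof}

\section{Opening a spectral gap}\label{sec:gap}

Condition (ii) of Theorem~\ref{thm:main} produces a cutting projection on an enlarged space, to which Proposition~\ref{prop:removal} applies.

\begin{prop}\label{prop:gap}
Let $X$ have property~A, and suppose that $K_1(S)\to K_1(X)$ is injective for every $S\subseteq X$. Then $A=\Cu(X)$ has real rank zero.
\end{prop}

\begin{proof}
Let $h_0$ be a self-adjoint contraction of finite propagation $r$, and let $0<\eps<\frac13$. We find an invertible self-adjoint element within $8\eps$ of $h_0$.

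\emph{Step 1: creating a diagonal kernel.}
Take $s$ from Lemma~\ref{lem:onl} for propagation $2r$ and $c^2=(1-9\eps^2)/(1-4\eps^2)$. Call a unit vector $\xi$ a \emph{mode} if $\diam\supp\xi\le s$ and $\|h_0\xi\|\le3\eps$. Let $S$ be the union of the supports of all modes, and put
\[
T=\chi_{X\setminus S}(1-h_0^2)\chi_{X\setminus S}\ge0 .
\]
If $T\ne0$, choose $\xi$ for $T$ as in Lemma~\ref{lem:onl}. After restricting and normalizing, we may assume that $\xi$ is supported in $X\setminus S$. Then $\xi$ is not a mode, so
\[
c^2\|T\|\le\frac{\|T\xi\|^2}{\|T\|}\le\langle T\xi,\xi\rangle<1-9\eps^2 .
\]
In either case $\|T\|\le1-4\eps^2$. Consequently $h_0^2\ge4\eps^2$ modulo $I_S$. If $S$ is empty, then $h_0$ is invertible, so assume that $S\neq\varnothing$.

Choose a maximal family of modes whose supports are more than $2r$ apart. Index it as $(\xi_x)_{x\in N}$, with $x\in\supp\xi_x$. Then $N\subseteq S\subseteq N^{+(2r+2s)}$, so $I_N=I_S$. Working separately on each $\supp\xi_x$, choose a unitary $v$ of propagation at most $s$ with $v\delta_x=\xi_x$ for $x\in N$. The vectors $h_0\xi_x$ have disjoint supports, and hence $\|h_0v\chi_N\|\le3\eps$. Put
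\[
h=(1-\chi_N)v^*h_0v(1-\chi_N).
\]
Then
\begin{equation}\label{eq:prepared}
\|h-v^*h_0v\|\le6\eps,\qquad h\chi_N=0,\qquad h^2\ge4\eps^2\ \text{ modulo }I_N .
\end{equation}

\emph{Step 2: a cutting projection on a larger space.}
Write $B=B_h$. Choose $g\in C_0(-2\eps,2\eps)$ equal to $1$ on $[-\eps,\eps]$. Then $g(h)\in I_N$ and $g(h)b=b$ for $b\in B$. Therefore $\chi_N\in B\subseteq I_N$. Since $B$ is hereditary, $\Cu(N)$ is a full corner of $B$. By hypothesis, $K_1(B)\to K_1(A)$ is thus injective.

The algebra $B$ is an ideal in $\mathcal D=B+C^*(h,1)$. Let $a=f(h)$, where $f:\R\to[0,1]$ is continuous, vanishes on $(-\infty,-\eps]$ and equals $1$ on $[\eps,\infty)$. The image $\bar a$ of $a$ in $\mathcal D/B$ is a projection. Its image under the exponential map is, up to sign, the class $[e^{2\pi ia}]\in K_1(B)$. This class vanishes in $K_1(A)$, so it is zero. Hence $[\bar a]$ comes from $K_0(\mathcal D)$.

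It follows that, after identity and zero blocks are added, $\bar a$ is conjugate to the image of a projection over $\mathcal D$ by a unitary homotopic to $1$. Such a unitary lifts. We obtain numbers $\theta_1,\dots,\theta_l\in\{0,1\}$ and a projection
\[
P_1\in\diag(a,\theta_1,\dots,\theta_l)+M_{l+1}(B).
\]
The projection $P_1$ cuts $h\oplus0$, because $aE_+=E_+$, $aE_-=0$ and $BE_\pm=0$.

Let $e=\diag(1,\chi_{N^{+t}},\dots,\chi_{N^{+t}})$. Since $B\subseteq I_N$, we have $\|[e,P_1]\|\to0$ as $t\to\infty$. For large $t$, the spectrum of $eP_1e$ therefore misses $\frac12$. Its spectral projection for $(\frac12,1]$ still cuts $h\oplus0$. It lies in $eM_{l+1}(A)e=\Cu(Y)$, where
\[
Y=(X\times\{0\})\sqcup C,\qquad C=N^{+t}\times\{1,\dots,l\},
\]
with the metric $d(x,y)+|i-j|$.

\emph{Step 3: the perturbation.}
By Proposition~\ref{prop:removal}, some projection $P\in A$ cuts $h$. The self-adjoint operator
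\[
k=h+2\eps(2P-1)
\]
commutes with $E_+$, $E_0$ and $E_-$. It is at least $3\eps$ on the range of $E_+$ and at most $-3\eps$ on the range of $E_-$. On the range of $E_0$ it is within $\eps$ of $2\eps$ times a unitary. Hence $k$ is invertible, and $\|vkv^*-h_0\|\le8\eps$ by \eqref{eq:prepared}.
\end{proof}

\section{Comparison with uniformly finite homology}\label{sec:comparison}

In this section we deduce the local filling property from real rank zero. We first make real rank zero uniform, by a Baire category argument of the kind used in \cite[Lemma~4.9]{BF21}.

\begin{lem}\label{lem:uniform}
If $\Cu(X)$ has real rank zero, then so does $\Cu(X\times\N)$.
\end{lem}

\begin{proof}
Fix $r,\eps>0$. Let $\mathcal H$ be the set of self-adjoint contractions on $\ell^2(X)$ of propagation at most $r$. It is compact for entrywise convergence. Let $\mathcal H_m$ consist of those $h\in\mathcal H$ for which there is a self-adjoint $k$ of propagation at most $m$ with
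\[
\|h-k\|\le\eps,\qquad k^2\ge m^{-2}.
\]
The sets $\mathcal H_m$ increase and cover $\mathcal H$. They are closed, since the possible $k$ range over a compact set on which squaring is entrywise continuous. By Baire's theorem there are $m\ge r$, $h_0\in\mathcal H$ and a finite $F\subseteq X$ such that every element of $\mathcal H$ agreeing with $h_0$ on $F\times F$ lies in $\mathcal H_m$.

Given $h\in\mathcal H$, put
\[
h'=\chi_Fh_0\chi_F+\chi_{X\setminus F}h\chi_{X\setminus F}\in\mathcal H_m .
\]
Let $k'$ witness this membership, and set $k=k'+h-h'$. The rank of $h-h'$ is at most $d=2|F|$. So $k$ has at most $d$ spectral points in $(-\eta,\eta)$, where $\eta=\min\{\eps,1/m\}$. Some $\lambda\in(-\eta,\eta)$ therefore has distance at least $\eta/(d+1)$ from the spectrum of $k$.

The operator $k-\lambda$ is within $2\eps$ of $h$. Its propagation and the norm of its inverse are bounded independently of $h$. Applying this on every copy of $X$ proves the lemma.
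\end{proof}

We recall concrete forms of the comparison maps
\[
\mu_i:H_i(Y)\longrightarrow K_i(Y),\qquad i=0,1;
\]
compare \cite{BDGW23}. A set $E$ with a uniformly finite-to-one map to $Y$ embeds over $Y$ into some $Y\times\{1,\dots,l\}$. It thus defines a diagonal projection $\chi_E\in M_l(\Cu(Y))$. The map $\mu_0$ sends the function counting the fibers of $E$ to $[\chi_E]$, and is extended additively. A $1$-chain is a set $E$ of directed edges, with repetitions. Placing $E$ over its sources or over its targets gives equivalent projections, so $\mu_0$ vanishes on boundaries.

If $E$ is a cycle, choose at each point a bijection from the incoming to the outgoing edges. This gives a permutation of $E$ of bounded displacement, and $\mu_1(E)$ is the class of its unitary. Other choices change the unitary by one of propagation zero, whose class is trivial. The class is additive under disjoint unions. It vanishes on unions of directed $2$-cycles and $3$-cycles, for which the permutation can be chosen of finite order. Hence it depends only on the homology class of $E$.

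The following is a theorem of Krutoy \cite{Kru26}. Zhang's matching lemma gives a short proof that allows infinite distances.

\begin{lem}\label{lem:hall}
For every space $Y$, the map $\mu_0$ is injective.
\end{lem}

\begin{proof}
Suppose that $[\chi_E]=[\chi_{E'}]$. After adding the same number of copies of $Y$ to $E$ and $E'$, there is a unitary $\ell^2(E)\to\ell^2(E')$ that is a norm limit of operators of finite propagation. A close approximant is invertible, and its matrix has boundedly many nonzero entries in each row and column. By \cite[Lemma~7.2]{Zha26}, a consequence of Hall's theorem, the set of nonzero entries of such a matrix contains the graph of a bijection $E\to E'$. The edges of this bijection form a $1$-chain whose boundary is the difference of the two counting functions.
\end{proof}

Let $\mathsf F_i$ stand for $H_i$ or $K_i$. If $Y=U\cup V$, put
\[
\mathsf F_i(U\sqcap V)=\varinjlim_t\mathsf F_i(U^{+t}\cap V^{+t}).
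\]
Then $K_i(U\sqcap V)=K_i(I_U\cap I_V)$ and $I_U+I_V=\Cu(Y)$. Likewise, every chain is the sum of a chain near $U$ and a chain near $V$. As in \cite{HRY93}, we get exact sequences
\begin{multline}\label{eq:mv}
\mathsf F_1(U\sqcap V)\to\mathsf F_1(U)\oplus\mathsf F_1(V)\to\mathsf F_1(Y)\\
\xrightarrow{\ \partial\ }\mathsf F_0(U\sqcap V)\to\mathsf F_0(U)\oplus\mathsf F_0(V)\to\mathsf F_0(Y),
\end{multline}
and the one for $K$-theory closes up to a six-term sequence.

The comparison maps commute with \eqref{eq:mv}, up to a fixed sign at $\partial$. Indeed, in $K$-theory $\partial[u]$ is the index class of the compression of $u$ to $U$. For the permutation defined by a cycle, this class counts the edges leaving $U$ minus the edges entering $U$. That difference is also the boundary of the part of the cycle inside $U$.

\begin{prop}\label{prop:to-filling}
If $\asdim X<\infty$ and $\Cu(X)$ has real rank zero, then $X$ has the local filling property.
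\end{prop}

\begin{proof}
Call a space \emph{admissible} if it is isometric to a subspace of $X\times\N$. By Lemma~\ref{lem:uniform}, the uniform Roe algebra of an admissible space has real rank zero. We show that $\mu_0$ and $\mu_1$ are bijective for every admissible $Y$.

Let $n=\asdim X$. The space $\widetilde Y=Y\times\N$ is again admissible. Color its $L$-th copy of $Y$ by an $(n,L)$-coloring. Let $U_i\subseteq\widetilde Y$ be the set of all points of color $i$, and put $V_i=U_0\cup\dots\cup U_i$. For a class $x$ on a subspace of $\widetilde Y$, let $x^L$ be the class on $Y$ obtained by restricting to the $L$-th copy and then including into $Y$. This operation commutes with $\mu_0$ and $\mu_1$. Every class $y$ on $Y$ has a constant extension $\tilde y$ on $V_n=\widetilde Y$, with $\tilde y^L=y$ for all $L$.

A class on $U_i$ is represented by almost idempotents, by an invertible, or by a cycle, of some finite propagation or size. For large $L$, the $L$-th component of the representative splits over the pieces, which are uniformly bounded. Therefore, for all large $L$,
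\begin{equation}\label{eq:one-color}
\begin{aligned}
x^L&\in\operatorname{im}\mu_0&&\text{if }x\in K_0(U_i),\\
x^L&=0&&\text{if }x\in K_1(U_i)\text{ or }x\in H_1(U_i).
\end{aligned}
\end{equation}
We apply \eqref{eq:mv} to $V_i=V_{i-1}\cup U_i$. Each of the next three assertions is proved for all admissible spaces before it is used in the following one.

\emph{The map $\mu_0$ is bijective.}
By Lemma~\ref{lem:necessary}, $K_1(V_{i-1}\sqcap U_i)$ injects into $K_1(V_i)$, and hence into $K_1(U_i)$. Thus $K_0(V_{i-1})\oplus K_0(U_i)\to K_0(V_i)$ is onto. Every class in $K_0(\widetilde Y)$ is therefore a sum of classes on the $U_i$. Surjectivity follows from \eqref{eq:one-color}, and injectivity is Lemma~\ref{lem:hall}.

\emph{The map $\mu_1$ is surjective.}
We show by induction on $i$ that each $x\in K_1(V_i)$ satisfies $x^L\in\operatorname{im}\mu_1$ for large $L$. The case $i=0$ is \eqref{eq:one-color}. Let $i\ge1$. Since $\mu_0$ is bijective, exactness gives $z\in H_1(V_i)$ with $\partial(x-\mu_1z)=0$. So $x-\mu_1z$ is the sum of a class on $V_{i-1}$ and a class on $U_i$. The inductive hypothesis and \eqref{eq:one-color} apply to these two classes.

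\emph{The map $\mu_1$ is injective.}
We show by induction that if $z\in H_1(V_i)$ and $\mu_1z=0$, then $z^L=0$ for large $L$. Again the case $i=0$ is \eqref{eq:one-color}. For $i\ge1$, injectivity of $\mu_0$ gives $\partial z=0$. Hence $z$ is the image of a pair $(z',z'')\in H_1(V_{i-1})\oplus H_1(U_i)$. The pair $(\mu_1z',\mu_1z'')$ comes from $K_1(V_{i-1}\sqcap U_i)$, and therefore from $H_1(V_{i-1}\sqcap U_i)$ by the previous assertion. Subtracting the image of that homology class, we may assume that $\mu_1z'=0$. The inductive hypothesis applies to $z'$, and \eqref{eq:one-color} applies to $z''$.

Together with Lemma~\ref{lem:necessary}, this shows that $H_1(S)\to H_1(X\times\N)$ is injective for every $S\subseteq X\times\N$. Suppose that Definition~\ref{def:filling} fails for some $r$. For each $R\in\N$, choose a $2$-chain of size at most $r$ for which $R$ does not suffice, and place it in the $R$-th copy of $X$. The sum $c$ is a chain on $X\times\N$. By injectivity, $\partial c$ bounds a chain in $S=\supp\partial c$, of size at most some $R\in\N$. Restriction to the $R$-th copy gives a contradiction.
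\end{proof}

\section{From local fillings to $K$-theory}\label{sec:fillings}

In this section and the next, $X$ has the local filling property and $n=\asdim X<\infty$. The filling property propagates to all higher degrees.

\begin{lem}\label{lem:higher}
For every $k\ge2$ and every $r$ there is $R$ with the following property. Every $k$-chain $c$ of size at most $r$ can be written as
\[
c=c'+\partial b,\qquad\supp c'\subseteq\supp\partial c,\qquad\supp b\subseteq\supp c,
\]
where $c'$ and $b$ have size at most $R$.
\end{lem}

\begin{proof}
Let $(\mathrm B_k)$ be the statement of Definition~\ref{def:filling} for $k$-chains, and let $(\mathrm Z_k)$ be the statement of the lemma for $k$-cycles. Together they imply the lemma. By assumption $(\mathrm B_2)$ holds, and applying $(\mathrm Z_k)$ to boundaries gives $(\mathrm B_{k+1})$. It remains to derive $(\mathrm Z_k)$ from $(\mathrm B_k)$.

Let $R(\cdot)$ be the bound in $(\mathrm B_k)$. Put $r_0=r$ and $r_{i+1}=r_i+R(r_i)$, and fix an $(n,3r_{n+1})$-coloring $U_0,\dots,U_n$. Given a $k$-cycle $z_0$ of size at most $r$, we construct cycles $z_i$ of size at most $r_i$ supported in $\supp z_0\cap(U_i\cup\dots\cup U_n)$.

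Let $c_i$ be the part of $z_i$ on the simplices meeting $U_i$. Then
\[
\supp\partial c_i\subseteq\supp c_i\cap\supp(z_i-c_i).
\]
Take $c_i'$ from $(\mathrm B_k)$ and put $z_{i+1}=z_i-c_i+c_i'$. This cycle has the required properties. In particular $z_{n+1}=0$, so $z_0=\sum_i(c_i-c_i')$.

The cycle $c_i-c_i'$ has size at most $r_{n+1}$ and is supported in $\supp z_0\cap U_i^{+r_i}$. It therefore splits into cycles supported in the disjoint, uniformly bounded neighborhoods of the pieces of $U_i$. Coning off each of these cycles from a point of its own support proves $(\mathrm Z_k)$.
\end{proof}

To return to $K$-theory, we use the spectral sequence of Proietti and Yamashita \cite{PY22}, as was done for uniform Roe algebras in \cite{BDGW23}. Let $G$ be a second countable Hausdorff ample groupoid with torsion-free isotropy that satisfies the strong Baum--Connes conjecture. For every separable $G$-$C^*$-algebra $D$, they construct a convergent spectral sequence
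\begin{equation}\label{eq:spectral}
E^2_{pq}=H_p(G,K_q(D))\ \Longrightarrow\ K_{p+q}(G\ltimes_r D).
\end{equation}
It is an instance of Meyer's ABC spectral sequence, and so is natural in $D$ \cite{Mey08}. Amenable groupoids satisfy the strong Baum--Connes conjecture by \cite{Tu99}.

\begin{prop}\label{prop:from-filling}
For every $S\subseteq X$, the map $K_1(S)\to K_1(X)$ is injective.
\end{prop}

\begin{proof}
We take a second countable model of the coarse groupoid, following \cite{STY02}. For each $r\in\N$, the pairs of distinct points at distance at most $r$ form a finite union of matchings. Let $\Gamma$ be the countable group generated by the corresponding involutions of $X$. Choose a countable $\Gamma$-invariant Boolean algebra of subsets of $X$ containing:
\begin{itemize}
\item for each $\gamma\in\Gamma$, its fixed-point set, and a finite partition of the complement into sets $E$ with $\gamma E\cap E=\varnothing$;
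\item for each $L\in\N$, the color classes of an $(n,L)$-coloring.
\end{itemize}
Let $G$ be the groupoid of germs of $\Gamma$ on the Stone space of this algebra. It is second countable and ample. The first condition makes it Hausdorff and principal. The second gives it dynamic asymptotic dimension at most $n$, so it is amenable \cite{GWY17}.

The algebra $D_S=\overline{\bigcup_t\ell^\infty(S^{+t})}$ is a $G$-$C^*$-algebra. The associated transformation groupoid is the restriction of the coarse groupoid of $X$ to the spectrum of $D_S$, so $G\ltimes_rD_S=I_S$. Since $D_S$ is the directed union of its separable invariant subalgebras, \eqref{eq:spectral} holds for $D_S$ by naturality and continuity.

We have $K_1(D_S)=0$, while $K_0(D_S)$ consists of the bounded integer-valued functions supported in some $S^{+t}$. The complex computing $H_*(G,K_0(D_S))$ is the complex of ordered uniformly finite chains supported in some $S^{+t}$; compare \cite{BDGW23}. Its homology is $H_*(S)$, which vanishes in degrees at least two by Lemma~\ref{lem:higher}.

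Hence \eqref{eq:spectral} gives isomorphisms $K_1(I_S)\cong H_1(S)$ that are compatible with the inclusion $D_S\subseteq D_X$. Finally, $H_1(S)\to H_1(X)$ is injective by the local filling property.
\end{proof}

\section{Bounding the asymptotic dimension}\label{sec:dimension}

Lemma~\ref{lem:higher} concerns only integral chains of bounded size. A rounding argument removes this restriction at the cost of one degree.

\begin{lem}\label{lem:cohomology}
For every $k\ge3$ and every $r$ there is $R\ge r$ with the following property. Let $\Lambda$ be $\Z$ or $\R$, and let $\omega$ be a finitely supported $\Lambda$-valued $k$-cocycle on $P_R(X)$. Then $\omega=\delta\beta$ on $P_r(X)$ for a $\Lambda$-valued cochain $\beta$ supported in $(\supp\omega)^{+r}$.
\end{lem}

\begin{proof}
Let $F=\supp\omega$. All constants below are independent of $F$. Call a real chain a \emph{relative cycle} if its boundary is supported in $X\setminus F$.

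\emph{Rounding.}
For every $r$ there is $r'\ge r$ such that the following holds. If $c$ is a real $k$-chain on $P_r(X)$ whose boundary is integral on the simplices meeting $F$, then there is an integral chain $m$ on $P_{r'}(X)$ such that
\begin{equation}\label{eq:rounding}
\|c-m\|_\infty\le r',\qquad c-m\text{ is a relative cycle}.
\end{equation}
Indeed, let $w$ be the part of $\partial(c-\lfloor c\rfloor)$ on the simplices meeting $F$. It is an integral relative cycle of degree $k-1\ge2$, and its size is bounded in terms of $r$. By Lemma~\ref{lem:higher}, $w=w'+\partial b$, where $w'$ is supported in $X\setminus F$ and the size of $b$ is bounded in terms of $r$. Take $m=\lfloor c\rfloor+b$.

\emph{Real relative cycles.}
We claim that, if $R$ is large in terms of $r$, then $\langle\omega,c\rangle=0$ for every real relative $k$-cycle $c$ on $P_r(X)$. We may assume that $\|c\|_\infty\le1$. For $j\ge0$, choose $m_j$ as in \eqref{eq:rounding} for the chain $jc$, with $m_0=0$. Then $m_{j+1}-m_j$ is an integral relative cycle of size at most $2r'+1$. By Lemma~\ref{lem:higher}, it is a boundary in $P_R(X)$ plus a chain supported in $X\setminus F$, provided $R$ is large. Hence $\langle\omega,m_j\rangle=0$ for all $j$. So
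\[
j\langle\omega,c\rangle=\langle\omega,jc-m_j\rangle .
\]
The right side is bounded in $j$, because $\omega$ is finitely supported. This proves the claim.

Choose $R$ so that the claim holds with $r'$ in place of $r$. The chain complex of the pair $(P_r(X),P_r(X\setminus F))$ is finitely generated and free. If $\Lambda=\R$, then $\omega$ annihilates its real cycles, and so is a relative coboundary. If $\Lambda=\Z$, then \eqref{eq:rounding} and the claim show that $\omega$ annihilates its cycles with coefficients in $\R/\Z$. By Pontryagin duality, $\omega$ is an integral relative coboundary.
\end{proof}

\begin{lem}\label{lem:primitive}
Suppose that $n\ge3$. For every $r$ there is an integer $M\ge r$ with the following property. If $\omega$ is an integral $n$-cocycle on $P_M(X)$ with $\|\omega\|_\infty\le1$, then $\omega=\delta\beta$ on $P_r(X)$ for an integral cochain $\beta$ with
\[
\|\beta\|_\infty\le M,\qquad\supp\beta\subseteq(\supp\omega)^{+M}.
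\]
\end{lem}

\begin{proof}
Take $R$ from Lemma~\ref{lem:cohomology} with $k=n$. Fix an $(n,R)$-coloring whose pieces have diameter at most $D$, and let $\pi$ collapse each piece to one of its points. A simplex of $P_R(X)$ meets at most $n+1$ pieces, so $\pi_*$ kills the $(n+1)$-simplices of $P_R(X)$.

Let $\sigma$ range over the $n$-simplices of $P_{R+2D}(\pi(X))$, each with one orientation, and let $1_\sigma$ be the dual cochain. Then $\pi^*1_\sigma$ is a cocycle on $P_R(X)$ supported in $\sigma^{+D}$. By Lemma~\ref{lem:cohomology}, it has an integral primitive $\beta_\sigma$ on $P_r(X)$ supported in $\sigma^{+(D+r)}$. The equations for $\beta_\sigma$ form a linear system of bounded dimensions with entries and right sides in $\{0,\pm1\}$. There are only finitely many such systems, so the $\beta_\sigma$ can be chosen uniformly bounded. By \eqref{eq:prism},
\[
\beta=\omega\circ\Theta+\sum_\sigma\omega(\sigma)\beta_\sigma
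\]
has the required properties when $M$ is large enough.
\end{proof}

As in Dranishnikov's work \cite{Dra09}, lowering the asymptotic dimension requires a primitive whose bound does not depend on the scale. The next lemma explains why. Let $\Delta$ be the simplex with vertices $0,\dots,n$.

\begin{lem}\label{lem:obstruction}
Suppose that $n\ge2$. There is $\eta>0$, depending only on $n$, with the following property. Let $\mathcal N$ be a simplicial complex of dimension at most $n$, and let $\phi:\mathcal N\to\Delta$ be simplicial. Suppose that $\phi^*1_\Delta=\delta\beta$ with $\beta$ integral and $\|\beta\|_\infty\le2n+1$. Then there is a continuous map $\psi:\mathcal N\to\partial\Delta$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi=\phi$ on every simplex on whose $(n-1)$-faces $\beta$ vanishes;
\item if $u,v$ lie in a common simplex and $\|u-v\|_1\le\eta$, then $\|\psi(u)-\psi(v)\|_\infty<1/(n+1)$.
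\end{enumerate}
Here the norms refer to barycentric coordinates.
\end{lem}

\begin{proof}
The map $\phi$ sends the $(n-1)$-skeleton into the sphere $\partial\Delta$. On each $(n-1)$-simplex $\sigma$ with $\beta(\sigma)\ne0$, modify it relative to $\partial\sigma$ by the element $-\beta(\sigma)$ of $\pi_{n-1}(\partial\Delta)=\Z$. On the boundary of an $n$-simplex $\tau$, the new map has degree $(\phi^*1_\Delta-\delta\beta)(\tau)=0$, so it extends over $\tau$. If $\beta$ vanishes on the faces of $\tau$, then $\phi(\tau)\subseteq\partial\Delta$, and we use $\phi$ itself.

Order the vertices of $\mathcal N$. Make the choice on each simplex depend only on the values of $\phi$ on its ordered vertices and the values of $\beta$ on its faces. Only finitely many model maps then occur, and (b) follows from their uniform continuity.
\end{proof}

\begin{prop}\label{prop:dimension}
We have $n\le3$.
\end{prop}

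\begin{proof}
Suppose that $n\ge4$, and let $t\ge1$. We construct a uniformly bounded partition of $X$ such that each ball of radius $t$ meets at most $n$ of its members. This contradicts $\asdim X=n$.

\emph{Step 1: choice of scales.}
Choose $s\ge t$ with $2(n+1)t/s\le\eta$. Fix an $(n,3s)$-coloring whose pieces have diameter at most $D$, and put $r=3s+2D$. Choose a point $x_V$ in each piece $V$. Let $\mathcal N\subseteq P_r(X)$ be the complex in which points $x_V$ span a simplex when their pieces are pairwise within distance $3s$. Then $\dim\mathcal N\le n$.

Define $g:X\to\mathcal N$ by making the coordinate of $g(x)$ at $x_V$ proportional to $\max\{s-d(x,V),0\}$. These weights sum to at least $s$. If $d(x,y)\le t$, then $g(x)$ and $g(y)$ lie in a common simplex, and
\begin{equation}\label{eq:slow}
\|g(x)-g(y)\|_1\le2(n+1)t/s\le\eta .
\end{equation}

Take $R$ from Lemma~\ref{lem:cohomology} for $k=n-1\ge3$ and this $r$. Take $M$ from Lemma~\ref{lem:primitive} with $R$ in place of $r$. Finally, fix an $(n,30M^2)$-coloring $U_0,\dots,U_n$. Let $\phi(x)$ be the color of $x$ in this coloring, and write
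\[
W_e=\bigcap_{i=0}^nU_i^{+eM^2}.
\]

\emph{Step 2: a primitive with a universal bound.}
For $0\le j\le M$, put $\phi_j(x)=0$ if $d(x,U_0)\le5Mj$, and $\phi_j(x)=\phi(x)$ otherwise. Thus $\phi_0=\phi$. Consider the cocycles $\omega_j=\phi_j^*1_\Delta$ on $P_M(X)$. The prism operator of $\phi$ and $\phi_j$ gives integral cochains $\gamma_j$ with
\[
\omega_0-\omega_j=\delta\gamma_j,\qquad\|\gamma_j\|_\infty\le n .
\]
If $\omega_j$ or $\gamma_j$ is nonzero on a simplex, then $\phi$ and $\phi_j$ together take all $n+1$ values on it. So both cochains are supported in $W_6$.

Let $\beta_j$ be the primitive of $\omega_j$ on $P_R(X)$ given by Lemma~\ref{lem:primitive}. It is supported in $W_7$. On $\supp\omega_j$ we have $|d(\cdot,U_0)-5Mj|\le M$, and so this quantity is at most $2M$ on $\supp\beta_j$. The $\beta_j$ therefore have disjoint supports. Hence the real cochain
\[
\beta^*=\frac1M\sum_{j=1}^M(\beta_j+\gamma_j)
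\]
satisfies $\delta\beta^*=\omega_0$ on $P_R(X)$ and $\|\beta^*\|_\infty\le n+1$.

The difference $\beta_0-\beta^*$ is a real $(n-1)$-cocycle on $P_R(X)$ supported in $W_7$. The $7M^2$-neighborhoods of the pieces of $U_0$ are finite and more than $R$ apart. So this cocycle is a locally finite sum of finitely supported cocycles. By Lemma~\ref{lem:cohomology}, it equals $\delta\alpha$ on $P_r(X)$ for a real cochain $\alpha$ supported in $W_8$. Put
\[
\beta=\beta_0-\delta\lfloor\alpha\rfloor=\beta^*+\delta(\alpha-\lfloor\alpha\rfloor).
\]
This is an integral primitive of $\omega_0$ on $P_r(X)$, supported in $W_9$, with $\|\beta\|_\infty\le2n+1$.

\emph{Step 3: the partition.}
Apply Lemma~\ref{lem:obstruction} to the restrictions of $\phi$ and $\beta$ to $\mathcal N$, and put $\Psi=\psi\circ g:X\to\partial\Delta$. Suppose that the $i$-th coordinate $\Psi_i(x)$ is positive. By (a), the smallest simplex containing $g(x)$ has a vertex in $U_i$ or in $W_9$. Its vertices are within $r$ of $x$, so $x\in U_i^{+10M^2}$.

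Give $x$ a new color $i$ for which $\Psi_i(x)\ge1/(n+1)$. Partition the points of new color $i$ according to the piece of $U_i$ that lies within $10M^2$ of them. The resulting sets are uniformly bounded, and a ball of radius $t$ meets at most one set of each color. At the center of the ball some coordinate $\Psi_i$ vanishes. By \eqref{eq:slow} and (b), the new color $i$ does not occur in the ball. Thus the ball meets at most $n$ of the sets.
\end{proof}

\section{A two-dimensional example}\label{sec:example}

We use the finite stages of Pontryagin's construction \cite{Pon30}. Related towers of complexes appear in coarse geometry in \cite{Dra09}.

Let $\mathbb M$ be the six-vertex triangulation of the projective plane with one open triangle removed. It is a M\"obius band with nine triangles and three boundary edges. Let $\Sigma_0$ be the boundary of a tetrahedron. To obtain $\Sigma_{j+1}$ from $\Sigma_j$, divide every triangle into $16$ congruent triangles, and replace the central one, which is the only one disjoint from the boundary, by a copy of $\mathbb M$. Each triangle is thereby replaced by a \emph{block}, which is a M\"obius band with $24$ triangles.

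Every $\Sigma_j$ is a closed connected triangulated surface. Old vertices keep their degrees, and new vertices have degree $5$, $6$ or $9$. Let $X_j$ be the vertex set of $\Sigma_j$ with the graph metric, and let $X=\bigsqcup_jX_j$. For $x\in X_i$ and $y\in X_j$ with $i\ne j$, set
\[
d(x,y)=i+j+\diam X_i+\diam X_j .
\]
Then $X$ is a uniformly locally finite metric space.

\begin{lem}\label{lem:collapse}
Let $r\ge1$, and choose $k$ with $4^k>3r$. For $j>k$ there are simplicial maps $\pi_j:P_r(X_j)\to\Sigma_{j-k}$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item When the vertices of $\Sigma_{j-k}$ are regarded as points of $X_j$, the displacement of $\pi_j$ and the diameters of the simplices of $\Sigma_{j-k}$ are bounded independently of $j$.
\item The restriction of $\pi_j$ to $\Sigma_j$ has degree one modulo $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $q:\Sigma_{i+1}\to\Sigma_i$ by sending the interior vertices of each copy of $\mathbb M$ to one of its boundary vertices, fixing the other vertices, and extending affinely. This map has degree one modulo $2$. It sends each triangle into a triangle and contracts the $\ell^1$-distance in barycentric coordinates by a factor of at least $4$. So each barycentric coordinate of $q^k:\Sigma_j\to\Sigma_{j-k}$ changes by at most $4^{-k}$ along an edge.

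Let $\pi_j(x)$ be a vertex at which $q^k(x)$ has coordinate at least $\frac13$. If $d(x,y)\le r$, then $q^k(x)$ has a positive coordinate at $\pi_j(y)$. Hence $\pi_j$ is simplicial on $P_r(X_j)$. The part of $\Sigma_j$ that replaces a triangle of $\Sigma_{j-k}$ is connected and has $24^k$ triangles. Both $q^k$ and $\pi_j$ map it into that triangle. This gives (a). It also shows that the two maps are linearly homotopic on $\Sigma_j$, which gives (b).
\end{proof}

\begin{prop}\label{prop:example}
The space $X$ has asymptotic dimension two and has the local filling property.
\end{prop}

\begin{proof}
Fix $r\ge1$, and take $k$ as in Lemma~\ref{lem:collapse}. Define $\pi:X\to X$ to be $\pi_j$ on $X_j$ for $j>\max\{k,r\}$, and let it collapse the finitely many other points to one of them. The fibers of $\pi$ are uniformly bounded, and a set of diameter at most $r$ meets at most three of them. Since $r$ is arbitrary, $\asdim X\le2$.

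Let $c$ be a $2$-chain of size at most $r$, and put $z=\partial c$. Then $\pi_*c$ is an integral simplicial chain on the surfaces $\Sigma_{j-k}$, with boundary $\pi_*z$. If $\pi_*z$ vanishes on the interior edges of a block, then $\pi_*c$ vanishes on that block, because the block is connected and nonorientable. So $\pi_*c$ is supported within a bounded distance of $\supp z$. By \eqref{eq:prism}, the chain
\[
c''=\pi_*c+\Theta z
\]
has boundary $z$. Its size, and the distances of its vertices from $\supp z$, are bounded in terms of $r$. Let $\rho$ send each vertex of $c''$ to a nearest point of $\supp z$. Then $c'=\rho_*c''$ satisfies Definition~\ref{def:filling}.

Finally, suppose that $\asdim X\le1$. Collapsing the pieces of a $(1,1)$-coloring to points kills every triangle of every $\Sigma_j$. By \eqref{eq:prism}, there is then $R\ge1$ such that the fundamental cycle of $\Sigma_j$ modulo $2$ bounds in $P_R(X_j)$ for all large $j$. Apply Lemma~\ref{lem:collapse} with $R$ in place of $r$. It follows that the fundamental cycle of some $\Sigma_{j-k}$ modulo $2$ bounds in $\Sigma_{j-k}$, which is false.
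\end{proof}

Both main theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary}, applied to $I_S$, gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop:gap} gives (ii)$\Rightarrow$(i). When $\asdim X<\infty$, Proposition~\ref{prop:to-filling} gives (i)$\Rightarrow$(iii), and Proposition~\ref{prop:from-filling} gives (iii)$\Rightarrow$(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Part (a) follows from Propositions~\ref{prop:to-filling} and~\ref{prop:dimension}. Part (b) follows from Proposition~\ref{prop:example} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:final}
Theorem~\ref{thm:main} also settles the first question in Problem~\ref{prob:main} for every $X$ such that all ghost projections in $\Cu(X)$ are compact. If such an algebra has real rank zero, then its ideal of ghosts has an approximate unit of projections \cite{BP91}, and so consists of compact operators. By \cite[Theorem~1.3]{RW14}, $X$ has property~A. For these spaces, real rank zero is therefore equivalent to property~A together with condition (ii). For spaces with noncompact ghost projections, such as expanders, condition (ii) remains necessary, but we do not obtain a characterization.
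\end{rem}

\end{document}
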